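# A short proof of the Low–Zhou Poissonization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low and Zhou (2007) proved that $n$ i.i.d. observations from a density $f$ are asymptotically equivalent to a Poisson process of intensity $nf$ whenever $f$ can be estimated consistently in a certain loss. They deduced that equivalence holds on Besov balls with $\alpha p>1/2$, and showed that it fails for $\alpha p<1/2$. We give short, elementary proofs of all three of their theorems. The general theorem follows from one coin-tossing randomization, and the Besov theorem from one pointwise inequality. Our proof of non-equivalence also settles the boundary case $\alpha p=1/2$.

## 1. Results

### Notation

Let $\mathcal F$ be a class of probability densities with respect to a $\sigma$-finite measure $\mu$. Let $X_1,X_2,\dots$ be i.i.d. with density $f\in\mathcal F$. If $S\ge0$ is a random integer with known law, independent of the data, then $E_S$ denotes the experiment of observing $(X_1,\dots,X_S)$. Thus $E_n$ is density estimation, and $F_n=E_N$ with $N\sim\mathrm{Poisson}(n)$ is the Poisson experiment.

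Write $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. For experiments $E=(P_f)$ and $F=(Q_f)$, put
$$\delta(E,F)=\inf_K\sup_{f\in\mathcal F}\mathrm{TV}(KP_f,Q_f),\qquad \Delta(E,F)=\max\{\delta(E,F),\delta(F,E)\},$$
where $K$ ranges over Markov kernels.

An *estimator* is a nonnegative function $g(x)$, jointly measurable in $x$ and the data. It need not integrate to one. The Low–Zhou loss is
$$L_n(f,g)=\int\frac{(f-g)^2}{f+n^{-1/2}g}\,d\mu\qquad(0/0=0).$$

On $[0,1]$ we use Lebesgue measure. Let $\bar f_k$ be obtained by averaging $f$ over each of $k$ equal intervals, and let $d_i=\bar f_{2^{i+1}}-\bar f_{2^i}$. As in [7], the Besov ball $B^\alpha_{p,q}(M)$, $\alpha>0$, consists of the densities for which the sequence
$$1,\quad \|d_0\|_p,\quad 2^{\alpha}\|d_1\|_p,\quad 2^{2\alpha}\|d_2\|_p,\quad\dots$$
has $\ell^q$ norm at most $M$.

### Statements

**Theorem A.** *Suppose that for every $\varepsilon>0$ there are estimators $g_n$ in $E_n$ such that*
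$$\sup_{f\in\mathcal F}P_f\{L_n(f,g_n)>\varepsilon\}\to0 .$$
*Then $\Delta(E_{S_n},E_{T_n})\to0$ whenever $S_n$ and $T_n$ are both $n+O_P(\sqrt n)$. In particular, $\Delta(E_n,F_n)\to0$, and $\Delta(E_n,E_{n+\lceil D\sqrt n\rceil})\to0$ for every $D>0$.*

**Theorem B.** *Suppose that one of the following holds.*

*(i) $\mathcal F$ is uniformly integrable on $[0,1]$ (for example, bounded in $L^2$), and for some $\theta>1/2$,*
$$\sup_{f\in\mathcal F}\mu\{|f-\bar f_k|>(\log k)^{-1/2}\}=O(k^{-\theta}).$$

*(ii) $\mathcal F\subset B^\alpha_{p,q}(M)$, with $p\ge1$ and $\alpha p>1/2$.*

*(iii) $\mathcal F$ is contained in a compact subset of $C([0,1]^d)$.*

*Then a thresholded histogram $g_n$ satisfies $\sup_{f\in\mathcal F}\mathbb E_fL_n(f,g_n)\to0$, in both $E_n$ and $F_n$. Hence the conclusions of Theorem A hold. In cases (i) and (ii), $g_n$ is the estimator (14) of [7].*

**Theorem C.** *Let $\mathcal F=B^\alpha_{p,q}(M)$, with $p,q>0$, $M>1$ and $\alpha p\le1/2$. Then $\liminf_n\delta(E_n,F_n)>0$.*

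Consequently, for $p\ge1$ and $M>1$, Poissonization holds on $B^\alpha_{p,q}(M)$ **if and only if** $\alpha p>1/2$.

### Previous work

Le Cam [6] proved that $\Delta(E_n,F_n)\to0$ when $f$ can be estimated with squared Hellinger risk $o(n^{-1/2})$. Low and Zhou [7] weakened this to consistency in $L_n$. Theorems A, B and C contain their Theorem 2, their Theorem 3 and Remark 2, and their Theorem 1, respectively. The hypothesis of their Theorem 2 must be read as holding for every $\varepsilon$, since $g=0$ always has loss $1$.

Ray and Schmidt-Hieber [9] obtained rates on Hölder-type classes by refining the Low–Zhou method, and they retain its localization step. Helgeland [5] and Mammen [8] hid synthetic observations at random positions among real ones. Axelrod, Garg, Han, Sharan and Valiant [2] give a general bound for such a procedure in terms of the loss $\int(f-g)^2/f$. That loss is infinite as soon as $g$ puts mass where $f=0$, so their bound does not give Theorem A. I know of no proof of the Low–Zhou theorems in their full generality other than the original.

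### What is new

The contribution is three simpler arguments.

| | Proof in [7] | Proof here |
|---|---|---|
| A | Hellinger distance between Poisson processes; local equivalence; reduction to a countably valued estimator; two rounds of globalization through a hybrid experiment | One explicit kernel whose new points are, up to a small error, i.i.d. from a mixture; it serves for both deficiencies |
| B | A six-term decomposition of the risk; the embedding of Besov balls in $L^2$ | One pointwise inequality with two cases |
| C | Hypergeometric Bayes risks; the central limit theorem for occupancy counts | A product prior, under which empty cells keep their prior law; a variance bound |

The statements also improve. Theorem A needs no separability assumption. Theorem B replaces the $L^2$ bound by uniform integrability. Theorem C includes $\alpha p=1/2$, which [7] leaves undecided.

Several ideas are borrowed. The loss, the estimator, the bracketing of the sample size, and the use of densities with small holes come from [7]. The coin-tossing kernel was used for the Gaussian location model by Axelrod, Garg, Sharan and Valiant [1]. The observation behind Section 2 is that its error is controlled directly by $L_n$, for any class of densities. No result from these papers is used in the proofs.

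## 2. Proof of Theorem A

Fix $0<\varepsilon\le1/16$ and the corresponding estimators. Let $m$ be an integer with $\sqrt n\le m\le n/24$, and put
$$r=\lfloor n/2\rfloor,\qquad \ell=n+m-r\in[n/2,\,n],\qquad t=24m/n\in[r^{-1/2},1].$$
We show that
$$\delta(E_{n-m},E_{n+m})\le\sup_fP_f\{L_r(f,g_r)>\varepsilon\}+\frac1m+24m\sqrt{\frac\varepsilon n}.\tag{1}$$

**The kernel.** Copy $X_1,\dots,X_r$ to the output, and compute from them $g=g_r$ and $z=\int g$. Fill the remaining $\ell$ positions using independent coin tosses with heads probability $tz/(1+tz)$:

- on heads, draw a fresh point from the density $g/z$;
- on tails, copy the next unused observation.

If $z\in\{0,\infty\}$ or the observations run out, fill the remaining positions with a fixed point.

Condition on $X_1,\dots,X_r$ and assume that $L_r(f,g)\le\varepsilon$. The opposite event accounts for the first term of (1).

**The observations rarely run out.** Since $f+r^{-1/2}g\le(\sqrt f+\sqrt g)^2$,
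$$(1-\sqrt z)^2\le\|\sqrt f-\sqrt g\|_2^2\le L_r(f,g)\le1/16,$$
so $1/2<z<\infty$. The number of heads is therefore binomial with mean $\nu\ge\ell t/3\ge4m$. The observations run out only if there are fewer than $2m$ heads. By Chebyshev's inequality, this has probability at most $\nu/(\nu/2)^2\le1/m$. This is the second term of (1).

**The output has nearly the right law.** With an unlimited supply of observations, the last $\ell$ points would be exactly i.i.d. with density
$$h=\frac{f+tg}{1+tz}.$$
Let $\rho=\int\sqrt{fh}$. Then $1-\rho^2$ is the squared $L^2$ distance from $\sqrt f$ to the line spanned by $\sqrt h$. That line contains $\sqrt{(f+tg)/(1+t)}$, so
$$1-\rho^2\le\int\Big(\sqrt{f+tf}-\sqrt{f+tg}\Big)^2\le t^2\int\frac{(f-g)^2}{f+tg}\le t^2L_r(f,g)\le t^2\varepsilon .$$
By Cauchy–Schwarz, any two densities $u,v$ satisfy $\mathrm{TV}(u,v)^2\le1-(\int\sqrt{uv})^2$. Hence
$$\mathrm{TV}(f^{\otimes\ell},h^{\otimes\ell})^2\le1-\rho^{2\ell}\le\ell(1-\rho^2)\le nt^2\varepsilon .$$
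This gives the third term and proves (1).

**Conclusion.** Discarding observations shows that
$$\delta(E_{S_n},E_{n-m})\le P(S_n<n-m),\qquad\delta(E_{n+m},E_{T_n})\le P(T_n>n+m).$$
Take $m=\lceil D\sqrt n\rceil$ with $D\ge1$. The triangle inequality and (1) give
$$\limsup_n\delta(E_{S_n},E_{T_n})\le24D\sqrt\varepsilon+\limsup_n\big[P(S_n<n-D\sqrt n)+P(T_n>n+D\sqrt n)\big].$$
Let $\varepsilon\to0$ and then $D\to\infty$. Exchanging $S_n$ and $T_n$ gives the other deficiency. ∎

## 3. Proof of Theorem B

Partition the unit interval or cube into $k$ cells of equal volume, and let $\bar f_k$ be the cellwise average of $f$. Let $Z(x)$ be the number of observations in the cell of $x$. For $0<c\le1/2$, put
$$R=1/c,\qquad\hat f=kZ/n,\qquad g=(\hat f\wedge R)\,\mathbf 1\{\hat f\ge2c\}.$$

**A pointwise inequality.** Call a point *good* if $|f\wedge R-\hat f\wedge R|\le3c/2$ there, and *bad* otherwise. We claim that
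$$\Lambda:=\frac{(f-g)^2}{f+n^{-1/2}g}\ \le\ (f-R)_++5c+R\sqrt n\,\mathbf 1_{\rm bad}.\tag{2}$$

- If $g\le f$, then $\Lambda\le f-g=(f-R)_++(f\wedge R-g)$. The last bracket is always at most $R$, and at a good point it is at most $3c/2+2c$.
- If $g>f$, then $\Lambda\le\sqrt n\,g\le R\sqrt n$. Also $g=\hat f\wedge R\ge2c$ and $f<R$. At a good point, therefore, $g-f\le3c/2$ and $f\ge c/2$, so $\Lambda\le9c/2$.

**The probability that a point is bad.** In either experiment, $Z=Z(x)$ is binomial or Poisson with mean $\lambda=n\bar f_k(x)/k$. We use Chernoff's bound in the form
$$P(|\sqrt Z-\sqrt\lambda|>u)\le2e^{-u^2}.$$
To check this for $\lambda>0$, note that $\mathbb Es^Z\le e^{\lambda(s-1)}$ for $s>0$. Taking $s=w/\lambda$ bounds either tail beyond $w>0$ by $e^{w-\lambda-w\log(w/\lambda)}$. This is at most $e^{-(\sqrt w-\sqrt\lambda)^2}$, because $\log(w/\lambda)\ge2-2\sqrt{\lambda/w}$.

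Since $|a\wedge R-b\wedge R|\le2\sqrt R\,|\sqrt a-\sqrt b|$, at every point we have
$$P\big(|\hat f\wedge R-\bar f_k\wedge R|>c/4\big)\le2e^{-c^3n/(64k)}.$$
A point can be bad only if this event occurs or $|f-\bar f_k|>5c/4$. Integrating (2) therefore gives
$$\mathbb E_fL_n(f,g)\le\int(f-1/c)_++5c+\frac{2\sqrt n}{c}\,e^{-c^3n/(64k)}+\frac{\sqrt n}{c}\,\mu\{|f-\bar f_k|>5c/4\}.\tag{3}$$

We will always take $k\le n/\log^4n$ and $(\log n)^{-1/2}\le c\to0$. Then $c^3n/k\ge\log^{5/2}n$. So on a uniformly integrable class, the first three terms of (3) tend to zero uniformly, and only the last term needs attention.

**Case (i).** Take $k=\lfloor n/\log^4n\rfloor$ and $c=(\log n)^{-1/2}$, as in [7]. For large $n$ we have $5c/4\ge(\log k)^{-1/2}$. The last term of (3) is then $O(\sqrt{n\log n}\,k^{-\theta})=o(1)$.

**Case (ii).** We use only the bounds $\|d_i\|_p\le M2^{-i\alpha}$. Decreasing $p$ if it is infinite, and then decreasing $\alpha$ if necessary, we may assume $1/2<\alpha p<1$. We have $f=1+\sum_id_i$ in $L^p$, and we claim that
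$$\|f-\bar f_k\|_p\le Ck^{-\alpha},\qquad C=C(\alpha,p,M).\tag{4}$$
This reduces case (ii) to case (i). Indeed, $\bar f_k\le k$ gives $\int(f-k)_+\le Ck^{-\alpha}$, which is uniform integrability. Markov's inequality gives
$$\mu\{|f-\bar f_k|>(\log k)^{-1/2}\}\le C^pk^{-\alpha p}(\log k)^{p/2}=O(k^{-\theta})\qquad(1/2<\theta<\alpha p).$$

For $k=2^j$, (4) follows by summing the geometric series $\sum_{i\ge j}M2^{-i\alpha}$. This already proves the equivalence of experiments, since $k$ may be rounded down to a power of two.

To cover the exact estimator of [7], we also prove (4) for general $k$. The function $d_i$ is constant on each dyadic interval $I$ of length $2^{-i-1}$. Let $U$ be the union of those of the $k$ cells that lie in no single such interval. Then $\mu(U\cap I)\le2/k$ for each $I$. Cellwise averaging leaves $d_i$ unchanged off $U$ and is a contraction of $L^p(U)$. Therefore
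$$\|f-\bar f_k\|_p\le2\sum_i\|d_i\mathbf 1_U\|_p\le2M\sum_i2^{-i\alpha}\min\{1,2^{i+2}/k\}^{1/p}\le Ck^{-\alpha},$$
where the last step uses $0<\alpha<1/p$.

**Case (iii).** By Arzelà–Ascoli, $\mathcal F$ is bounded and equicontinuous. Use cubical cells, with $k$ the largest $d$-th power not exceeding $n/\log^4n$, and take
$$c=\max\Big\{(\log n)^{-1/2},\ \sup_{f\in\mathcal F}\|f-\bar f_k\|_\infty\Big\}\to0 .$$
The last term of (3) is zero.

In each case, Markov's inequality now gives the hypothesis of Theorem A. ∎

## 4. Proof of Theorem C

To imitate a Poisson sample, a kernel must often put points in cells where it has seen no data. We show that it then has a fixed chance of putting a point where $f=0$.

**The prior.** Let $A=2^{12}$, and let $k=2^i$ be the power of two in $[An,2An)$. Divide $[0,1]$ into $k$ equal cells. Let $\psi_j$ equal $1$ on the left half of cell $j$, $-1$ on its right half, and $0$ elsewhere. Consider the densities
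$$f=1+\sum_{j=1}^k\xi_j\psi_j,\qquad\xi_j\in\{-1,0,1\}.$$
All the dyadic differences other than $d_i$ vanish. If $s$ of the $\xi_j$ are nonzero, then
$$2^{i\alpha}\|d_i\|_p=(k^{\alpha p-1}s)^{1/p}\le(s/\sqrt k)^{1/p}.$$
Since $M>1$, there is a $\gamma=\gamma(M,p,q)\in(0,1]$ such that $s\le\gamma\sqrt k$ implies $f\in\mathcal F$. Choose the $\xi_j$ independently, with
$$P(\xi_j=1)=P(\xi_j=-1)=\tau:=\gamma/(4\sqrt k).$$
Then $s$ is binomial with mean $\gamma\sqrt k/2\to\infty$, so $P(f\in\mathcal F)\to1$.

Take any kernel from $E_n$ to $F_n$ with error at most $\eta$ on $\mathcal F$. Draw $f$ from the prior, let $X$ be a sample of size $n$ from $f$, and let $Y$ be the output of the kernel. In total variation, $(f,Y)$ is within $\eta+o(1)$ of the pair formed by $f$ and a true Poisson sample. All $o(1)$ terms below are independent of the kernel.

**The output often enters many new cells.** For every $f$ above, the cell labels of the observations are i.i.d. uniform. Let $V_j$ be the number of cells occupied by $j$ observations, and let $v_j=\mathbb EV_j$. For $j\le2n$,
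$$v_{j+1}-v_j=(1-1/k)^j\ge3/4,\qquad\operatorname{Var}V_j\le j^2/k\le4n/A .$$
The variance bound follows from the Efron–Stein inequality ([4]; [3, Theorem 3.1]). It says that the variance of a function of independent variables is at most the sum, over the variables, of the expected conditional variance given all the others. Here, given all labels but one, $V_j$ is a constant minus a Bernoulli variable of mean at most $j/k$.

Put $m=\lceil\sqrt n\rceil$, so that $v_{n+m}\ge v_n+3m/4$. By Chebyshev's inequality, each of the events
$$\{V_n>v_n+m/4\},\qquad\{V_{n+m}<v_n+m/2\}$$
has probability at most $64/A=1/64$. By the central limit theorem for $N\sim\mathrm{Poisson}(n)$,
$$P(N\ge n+m)\to1-\Phi(1)>1/8+2/64 .$$
So $Y$ occupies at least $v_n+m/2$ cells with probability at least $1/8+1/64-\eta-o(1)$. Let $W$ be the number of cells occupied by $Y$ but not by $X$. It follows that
$$P(W\ge m/4)\ge1/8-\eta-o(1).\tag{5}$$

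**New cells may contain holes.** If $X$ has no point in cell $j$, then its likelihood does not involve $\xi_j$. Moreover, $Y$ depends on $f$ only through $X$. So, given $(X,Y)$, the coefficients of the $W$ new cells are still independent with their prior law.

Choose one point of $Y$ in each new cell. Given $(X,Y)$, the density $f$ vanishes at each chosen point with probability $\tau$, independently. On the event $\{W\ge m/4\}$, it therefore vanishes at some point of $Y$ with conditional probability at least
$$1-e^{-\tau m/4}\ \ge\ \kappa:=1-e^{-\gamma/(16\sqrt{2A})}>0 .$$
A true Poisson sample almost surely has no point where $f=0$. With (5), this gives
$$\eta\ge\kappa(1/8-\eta)-o(1).$$
Since $\kappa\le1$, we conclude that $\liminf_n\delta(E_n,F_n)\ge\kappa/16>0$. ∎
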